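\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}

\title{Curvature Deviation and Entropy:\\ A Quantitative Classification of Rigid--Body Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mityushov proposed to classify rigid--body regimes by an inertial curvature field, and to measure
the distance from integrability by a curvature deviation. The inertial field alone cannot do this.
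We include the gravitational field in the deviation $\Delta$ and determine how much chaos a given
deviation produces.

On a bounded energy region, the topological entropy of a heavy top is at most a constant times
$\log\log(1/\Delta)/\log(1/\Delta)$. A lower bound of the same order holds throughout a
neighbourhood of each triaxial Euler top, each Lagrange top other than the flat disc, and each
Kovalevskaya top, including the $(2{:}2{:}1)$ top. As a consequence, the entropy of every triaxial
heavy top at energies up to $E$ has exact order $\sqrt E\,\log\log E/\log E$ as $E\to\infty$.
\end{abstract}

\section{Introduction}

Which heavy tops are integrable is one of the oldest questions of mechanics. Ziglin
\cite{Z80,Z83,Z24} proved that an additional analytic integral exists only in the cases of Euler,
Lagrange and Kovalevskaya, and in the Goryachev--Chaplygin case on the zero level of the area
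integral. Maciejewski and Przybylska \cite{MP} gave a differential Galois proof for symmetric bodies.
Separatrix splitting was studied near the Euler top by Kozlov \cite{Koz} and Ziglin \cite{Z80}, and
near the Lagrange top by Holmes and Marsden \cite{HM} and Dovbysh \cite{Dov}. These results show
that integrability fails. They do not determine the size of the resulting entropy.

In recent work Mityushov \cite{Mit} sorted inertia tensors by the signature of an inertial curvature
field $K_{\mathrm{geo}}$ and related the signatures to the integrable cases. That paper also
introduces a curvature deviation and suggests, qualitatively, that it governs the dynamics near the
ratio $(2{:}2{:}1)$.

The present paper turns this classification into a two--sided estimate. After correcting the
deviation $\Delta$, we show that near the three classical families the topological entropy has order
\[
\frac{\log\log(1/\Delta)}{\log(1/\Delta)},
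\]
uniformly over all directions of perturbation. The upper bound holds for all tops. We know of no
earlier determination of the order of the entropy for the heavy top.

The upper bound uses Yomdin's method of analytic reparametrization \cite{Yom}. The same function of a
small scale appears there as a bound for the local entropy of analytic surface maps; see also
\cite{BLY}. A local bound does not control the entropy above that scale. We obtain the missing
control from the growth of a tau function, using the Lax pairs of \cite{Man,BRS} and a determinant of
Segal--Wilson type \cite{SW}.

The lower bound uses topological horseshoes \cite{KY} and the winding near a saddle familiar from
Devaney's theorem \cite{Dev}. Lower entropy bounds in terms of splitting were obtained for twist maps
in \cite{Sli}. The Melnikov integrals at the Euler and Lagrange tops are classical, and we recompute
them briefly. At the Kovalevskaya top we show by residues that every nontrivial first--order
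perturbation splits a separatrix.

\section{Curvature Signatures and Curvature Deviation}

A \emph{top} is a pair $p=(A,\mu)$, where $A=I^{-1}$ is a positive definite symmetric matrix and
$\mu\in\mathbb R^3$. With $M=I\Omega$, the Euler--Poisson equations are
\begin{equation}\label{EP}
\dot M=M\times AM+\mu\times\Gamma,\qquad \dot\Gamma=\Gamma\times AM .
\end{equation}
We write $X_p$ for this vector field and $\varphi_p^t$ for its flow. On each four--dimensional leaf
$|\Gamma|=1$, $M\cdot\Gamma=c$, it is Hamiltonian with energy $H_p=\frac12M\cdot AM-\mu\cdot\Gamma$.

In the notation of \cite{Mit}, the first equation reads $\dot\Omega=K_{\mathrm{geo}}+K_{\mathrm{ext}}$,
with $K_{\mathrm{geo}}=I^{-1}(I\Omega\times\Omega)$ and $K_{\mathrm{ext}}=I^{-1}(\mu\times\Gamma)$.
The \emph{signature} is $K_{\mathrm{geo}}$ up to a nonzero factor.

\begin{proposition}\label{sig}
All inertia tensors with $I_1=I_2\ne I_3$ have the same signature.
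\end{proposition}

\begin{proof}
For these tensors $K_{\mathrm{geo}}=(1-I_3/I_1)(\omega_2\omega_3,-\omega_1\omega_3,0)$.
\end{proof}

Thus the signature does not separate the four symmetric regimes listed in \cite[Theorem 3.1]{Mit}.
Moreover, the top $I=\diag(2,2,1)$, $\mu=e_1$, treated there as nonintegrable, is the Kovalevskaya
top. A usable deviation has to involve $\mu$.

Call a top \emph{classical} if, in some principal frame, it is of one of the following types:
\begin{itemize}
\item Euler: $\mu=0$;
\item Lagrange: $I_1=I_2$ and $\mu_1=\mu_2=0$;
\item Kovalevskaya: $I_1=I_2=2I_3$ and $\mu_3=0$.
\end{itemize}

\begin{definition}[Curvature deviation]
Fix a norm on polynomial vector fields of degree at most two, and put
\[
\Delta(p)=\inf\{\|X_p-X_q\|:\ q\text{ classical}\}.
\]
\end{definition}

The map $p\mapsto X_p$ is linear and injective. Hence $\Delta$ is comparable to the Euclidean
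distance from $(A,\mu)$ to the classical set, and vanishes exactly on that set. We write $a\asymp b$
when $a/b$ lies between two positive constants. The letters $C$ and $c_0$ denote positive constants
that may change from line to line.

\section{Quantitative Classification of Rigid--Body Regimes}

\subsection{Statement of the classification theorem}

Let $h_E(p)$ be the topological entropy of $\varphi_p^1$ on the compact invariant set
\[
Q_E(p)=\{|\Gamma|=1,\ H_p\le E\}.
\]
Put $\Lambda(x)=\log\log(1/x)/\log(1/x)$ for $0<x\le e^{-e}$. Extend it to a nondecreasing function
by $\Lambda(0)=0$ and $\Lambda(x)=1/e$ for $x\ge e^{-e}$.

\begin{theorem}[Entropy and curvature deviation]\label{main}
\leavevmode
\begin{enumerate}
\item For every compact set $\mathcal P$ of tops and every $E$, there is $C$ such that
\[
h_E(p)\le C\,\Lambda(\Delta(p))\qquad\text{for all }p\in\mathcal P .
\]
\item Let $q_0=(A_0,\mu_0)$ be an Euler top with three distinct moments of inertia, a Lagrange top
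with $\mu_0\neq0$ and $I_3\ne2I_1$, or a Kovalevskaya top with $\mu_0\ne0$. Let $E>2|\mu_0|$.
Then there are $c_0>0$ and a neighbourhood $\mathcal U$ of $q_0$ such that
\[
h_E(p)\ge c_0\,\Lambda(\Delta(p))\qquad\text{for all }p\in\mathcal U .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[High energies]
For every top with three distinct moments of inertia and $\mu\ne0$,
\[
h_E\asymp\sqrt E\;\frac{\log\log E}{\log E}\qquad(E\to\infty).
\]
\end{corollary}

\begin{proof}
Rescaling $M$ and time by $\sqrt E$ gives $h_E(A,\mu)=\sqrt E\,h_1(A,\mu/E)$. For large $E$ we have
$\Delta(A,\mu/E)\asymp1/E$. Apply the theorem at $q_0=(A,0)$.
\end{proof}

\begin{corollary}[The $(2{:}2{:}1)$ regime]\label{221}
Let $E>2$. For $(I,\mu)$ near $(\diag(2,2,1),e_1)$, written in principal axes,
\[
h_E\asymp\Lambda\bigl(|I_1-I_2|+|I_1-2I_3|+|\mu_3|\bigr).
\]
\end{corollary}

\begin{proof}
The argument of $\Lambda$ is a Lipschitz function of the top and vanishes on the nearby classical
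tops. A change of parameters of comparable size makes it vanish. So it is comparable to $\Delta$.
\end{proof}

\begin{remark}
The set $Q_E$ includes leaves with $c\neq0$. This is why the Goryachev--Chaplygin top, which is
integrable only for $c=0$, is not in our classical set. Spherical tops with $\mu\neq0$ are Lagrange
tops and are covered by both parts of the theorem.
\end{remark}

\subsection{Proof of the upper bound}

We use the maximum norm on $\mathbb C^6$ and write $x=(M,\Gamma)$. The first step describes a
classical flow as a function of its initial point.

\begin{lemma}\label{tau}
Let $q$ range over a compact set of classical tops, and let $\varrho>0$. For each $t\ge0$ there are
entire functions $\tau,N_1,\dots,N_6$ on $\mathbb C^6$ with the following properties, where $C$
does not depend on $q$ or $t$.
\begin{enumerate}
\item For complex $|x|\le\varrho$ we have $|\tau|,|N_i|\le e^{C(1+t)^2}$.
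\item For real $|x|\le\varrho$ we have $|\tau|\ge e^{-C(1+t)^2}$ and $(\varphi_q^tx)_i=N_i/\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Lax form.} We represent each case by
\begin{equation}\label{lax}
\dot V=[V,V_0+\zeta V_1],\qquad V(\zeta)=\zeta^{-1}V_{-1}+V_0+\zeta V_1,
\end{equation}
with $V_1$ constant and the initial matrix polynomial in $x$. Let $\widehat Mu=M\times u$.

For the Euler top take $V=\zeta^{-1}(\widehat M+\zeta D)^2$ with
$D=\frac12(\operatorname{tr}A)\,\mathrm{Id}-A$. Then $V_0=\widehat\Omega$, and \eqref{lax} holds.

In the other two cases, rotate the frame and rescale time so that $A=\diag(1,1,a)$. Take
\[
V=\begin{pmatrix}\widehat m&\zeta^{-1}\gamma f^T+\zeta N\\
\zeta^{-1}f\gamma^T+\zeta N^T&k\end{pmatrix},
\]
where $m,\gamma\in\mathbb R^3$, $f\in\mathbb R^j$, the matrix $k$ is skew, and $N$ is a constant
$3\times j$ matrix. Equation \eqref{lax} holds when
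\[
\dot m=Nf\times\gamma,\quad\dot\gamma=\gamma\times m,\quad\dot f=k^Tf,\quad
\dot k=f\gamma^TN-N^T\gamma f^T.
\]
We start from $(m,\gamma)=x$.
\begin{itemize}
\item For the Lagrange top take $j=1$, $f=1$, $k=0$, $N=\mu$. Let $\mathcal R$ be the rotation about
$e_3$ through the angle $(a-1)m_3t$; here $m_3$ is constant.
\item For the Kovalevskaya top, with $\mu=|\mu|e_1$, take $j=2$, $N=|\mu|(e_1,e_2)$, $f(0)=(1,0)$ and
$k_{12}=-k_{21}=m_3$. The last relation is preserved. Let $\mathcal R$ be the rotation about $e_3$
with $\mathcal Re_1=(f,0)$. Its angular velocity is $m_3$.
\end{itemize}
In both cases $(M,\Gamma)=(\mathcal R^Tm,\mathcal R^T\gamma)$ solves \eqref{EP}.

\medskip\noindent\emph{Factorization.}
Let $x$ be real. Then $V(t)$ is bounded for all real $t$. Define $G_\pm$ by
\[
\dot G_+=G_+(V_0+\zeta V_1),\qquad\dot G_-=\zeta^{-1}V_{-1}G_-,\qquad G_\pm|_{t=0}=1 .
\]
The function $G_+$ is entire in $\zeta$, and $G_-=1+Y/\zeta+\cdots$ is entire in $1/\zeta$. On
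$|\zeta|=1$, both functions and their inverses are bounded by $e^{C(1+|t|)}$. Differentiation gives
\[
V(t)=G_+^{-1}V(0)G_+,\qquad G:=e^{tV(0)}=G_+G_- .
\]
Hence $V(t)=G_-V(0)G_-^{-1}$, and so $V_0(t)=V_0(0)+[Y,V_1]$.

The transpose of $G_+|_{\zeta=0}$ carries the initial values of $\gamma$ and $f$ to their values at
time $t$. In the Euler case it does the same for $M$ and $\Gamma$. Thus each coordinate of
$\varphi^t_qx$ is a polynomial of degree at most two in the entries of $Y$ and $G_+|_{\zeta=0}$. Its
coefficients are entire in $x$ and bounded by $e^{C(1+t)}$ for $|x|\le\varrho$.

\medskip\noindent\emph{The determinant.}
Let $\Pi$ be the projection of matrix--valued $L^2$ functions on the unit circle onto the negative
Fourier modes. Put $T(G)=\Pi G\Pi$, acting on the range of $\Pi$. Then
\[
T(G^{-1})T(G)=1-\mathcal K,\qquad\mathcal K=\Pi G^{-1}(1-\Pi)G\Pi .
\]
These operators are defined and holomorphic for complex $x$ too. For $|x|\le\varrho$, Cauchy's
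estimates bound the $n$th Fourier coefficient of $G^{\pm1}$ by $e^{C(1+t)}2^{-|n|}$. The singular
values of $\mathcal K$ therefore satisfy $s_n\le e^{C(1+t)-c_0n}$.

Put $\tau=\det(1-\mathcal K)$. Both $\tau$ and $\tau(1-\mathcal K)^{-1}$ are entire in $x$, and both
are bounded by
\[
\prod_n(1+s_n)\le e^{C(1+t)^2}.
\]
For the second, in finite rank, use that the norm of an adjugate is the product of all singular
values but the smallest. Then pass to the trace class limit \cite{Sim}.

For real $x$ we have $T(G)=T(G_+)T(G_-)$, with inverse $T(G_-^{-1})T(G_+^{-1})$. The solution at time
$-t$ inverts $T(G^{-1})$ in the same way. So $\|(1-\mathcal K)^{-1}\|\le e^{C(1+t)}$. Applying the
determinant bound to $(1-\mathcal K)^{-1}=1+\mathcal K(1-\mathcal K)^{-1}$ gives
$|1/\tau|\le e^{C(1+t)^2}$.

Finally, $\Pi(GG_-^{-1})=\Pi G_+=0$ yields
\[
G_-^{-1}-1=-(1-\mathcal K)^{-1}T(G^{-1})\,\Pi(G),
\]
where $\Pi(G)$ is the negative part of the function $G$. Now $Y$ and $G_+|_{\zeta=0}$ are, up to
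sign, Fourier coefficients of $G_-^{-1}$ and $GG_-^{-1}$. After multiplication by $\tau$, they
extend to entire functions with the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The entropy is bounded on $\mathcal P$, so we may assume that $\Delta=\Delta(p)$ is small. Let $q$ be
a nearest classical top. Choose $\varrho$, uniformly in $p$, so that all real $q$--orbits starting in
$Q_E(p)$ stay in $|x|\le\varrho$. Choose $t_0>0$ so that complex $q$--solutions starting in
$|x|\le\varrho+1$ stay in $|x|\le\varrho+2$ for $0\le t\le t_0$.

An \emph{arc} is a holomorphic map $\sigma:\{|w|<2\}\to\{|x|\le\varrho+1\}$ with
$\sigma((-2,2))\subset Q_E(p)$. Its \emph{core} is $\sigma([-1,1])$. By Cauchy's estimate, cores have
uniformly bounded length. Put $n=\lfloor c_0\log(1/\Delta)\rfloor$ with $c_0$ small, and $T=nt_0$.
If $\Delta=0$, let $n$ be any large integer.

\medskip\noindent\emph{Claim. The image of a core under $\varphi_p^T$ is covered by at most $Cn^5$
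cores.}

\smallskip
Apply Lemma~\ref{tau}, with radius $\varrho+1$, at the times $jt_0$, $1\le j\le n$. Compose the
functions
\[
\tau,\qquad N_i-(\varrho+1)\tau^2,\qquad N_i+(\varrho+1)\tau^2
\]
with $\sigma$. Each composition is bounded by $e^{Cn^2}$, and has modulus at least $e^{-Cn^2}$ at
real points. Let $Z$ be the set of all their zeros in $|w|\le3/2$. Jensen's formula gives
$\#Z\le Cn^3$. Cauchy's estimate gives $\operatorname{dist}(Z,[-1,1])\ge e^{-Cn^2}$.

Put $r(w)=\min(\frac12,\operatorname{dist}(w,Z))$ and let $w_0\in[-1,1]$. On the disc
$|w-w_0|<r(w_0)$, each function $(N_i/\tau^2)\circ\sigma$ is holomorphic and omits the two values
$\pm(\varrho+1)$. Its modulus at $w_0$ is at most $\varrho$. By Schottky's theorem there is
$\kappa\in(0,1)$, depending only on $\varrho$, such that all these functions are bounded by
$\varrho+\frac12$ on the disc $|w-w_0|<\kappa r(w_0)$.

By induction on $j$ and the identity theorem, on this smaller disc they are the coordinates of
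$\varphi_q^{jt_0}\circ\sigma$. So the complex $q$--orbits stay in $|x|\le\varrho+2$ up to time $T$.
By Gronwall's inequality, the $p$--orbits stay within $C\Delta e^{CT}\le\frac12$ of them, provided
$c_0$ is small. Hence
\[
w\longmapsto\varphi_p^T\sigma\bigl(w_0+\tfrac12\kappa r(w_0)w\bigr)
\]
is an arc. Since $r$ is $1$--Lipschitz, the interval $[-1,1]$ is covered by intervals
$|w-w_0|\le\frac12\kappa r(w_0)$ whose number is at most
\[
C\int_{-1}^1\frac{dw}{r(w)}\le C+C\sum_{z\in Z}\int_{-1}^1\frac{dw}{|w-z|}\le Cn^5 .
\]
This proves the claim.

\medskip
Let $\nu$ be an ergodic measure of $\varphi_p^T$ on $Q_E(p)$ with positive entropy. It lies on one
leaf and gives no mass to equilibria. Its four Lyapunov exponents on the leaf come in opposite pairs,
and the flow direction has exponent zero. So exactly one exponent is positive. The unstable manifolds
are therefore curves. They lie in $Q_E(p)$, and they are real--analytic because the map is
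\cite{Rue}.

We use the following theorem of Cogswell \cite{Cog}, which builds on \cite{New,LY}. For a smooth
diffeomorphism of a closed manifold and an ergodic measure $\nu$, almost every point lies in an
unstable disc whose exponential volume growth rate is at least the entropy of $\nu$. It applies here
after we cut off the vector field at large energies and compactify the leaf.

A compact piece of an unstable curve is covered by finitely many cores. By the claim, its length
after $k$ iterates is $O((Cn^5)^k)$. The variational principle now gives
$T\,h_E(p)\le\log(Cn^5)$. This is the required bound. If $\Delta=0$, let $n\to\infty$.
\end{proof}

\section{Near--Integrable Regimes and the Lower Bound}

Throughout this section $p=q+\eps v$, where $q$ is classical, $v$ is a unit vector and $\eps>0$ is
small. Thus $X_p=X_q+\eps X_v$. We work on one leaf and on an energy level depending smoothly on $p$.

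\subsection{From splitting to entropy}

A \emph{saddle} is a hyperbolic periodic orbit with positive multipliers, or an equilibrium with
eigenvalues $\pm\lambda\pm i\omega$, where $\lambda>0$ and $\omega\neq0$. In the second case we use
the energy level of the equilibrium. Choose coordinates, smooth in $p$, in which the local stable and
unstable manifolds are $u=0$ and $s=0$. With $r=|u|+|s|$, the equations in the two cases are
\[
\dot\vartheta=\omega+O(r),\quad\dot u=(\lambda+O(r))u,\quad\dot s=-(\lambda+O(r))s
\qquad(u,s\in\mathbb R),
\]
\[
\dot u=(\lambda+i\omega+O(r))u,\quad\dot s=(-\lambda+i\omega+O(r))s\qquad(u,s\in\mathbb C).
\]

Fix a small $\rho$. Within the level, $|s|=\rho$ defines a thin \emph{entry annulus} around each
branch of the stable manifold. It has coordinates $(\theta,d)$, where $\theta$ is $\vartheta$ or
$\arg s$, the stable manifold is $d=0$, and $|u|\asymp|d|$. Similarly, $|u|=\rho$ defines \emph{exit
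annuli} with coordinates $(\theta',d')$. For a periodic saddle, the sign of $d$ selects the exit
annulus.

During a passage, $r$ decays exponentially away from the two ends, so $\int r\,dt=O(1)$. Integrating
the equations, we find that the passage time $t$ and the exit point satisfy
\begin{equation}\label{pass}
t=\lambda^{-1}\log(1/|d|)+O(1),\qquad|d'|\asymp|d|,\qquad\theta'=\omega t+O(1).
\end{equation}
Angles are lifted to $\mathbb R$, and the last estimate assumes that $\theta$ stays bounded and $d$
keeps its sign. For a periodic saddle we have $\theta'=\theta+\omega t+O(1)$ for all $\theta$.

A \emph{connection} of $q$ is a branch of an unstable manifold that coincides with a branch of a
stable manifold. For the top $p$, the flow along it takes bounded time and maps an exit point
$(\theta',d')$, with $d'$ small, to an entry point with
\begin{equation}\label{conn}
d=b\,d'+\eps\,m(\theta')+O(\eps^2),\qquad|b|\asymp1 .
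\end{equation}
The angle is transformed by a small perturbation of a circle diffeomorphism. The function $m$
depends continuously on $(q,v)$. Call the connection \emph{split} if $m$ takes both signs, and
\emph{silent} if $m\equiv0$.

Suppose that $F$ is an integral of $q$ with $F=0$ and $dF=0$ at the saddles, and that $F$ is a
coordinate transversal to the connection in the level. Then, up to a nonvanishing factor and a
reparametrization, $m$ is the Melnikov integral $\int dF(X_v)\,dt$.

\begin{proposition}\label{horse}
Suppose that one of the following configurations occurs at $(q_0,v_0)$, and that its saddles and
connections persist for the classical tops $q$ under consideration near $q_0$.
\begin{enumerate}
\item[(a)] A saddle has a split homoclinic connection.
\item[(b)] Two periodic saddles have the same $\lambda$ and $\omega$. Both unstable branches of each
are connections to the other, and they preserve the lifted angle up to a bounded term. The two
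connections in one direction are split. The other two are both split or both silent.
\end{enumerate}
Then the entropy on the level is at least $c_0\Lambda(\eps)$ for all $(q,v)$ near $(q_0,v_0)$ and all
small $\eps$.
\end{proposition}

\begin{proof}
Put $L=\log(1/\eps)$. Fix $\delta>0$ small compared with $\max m$ and $-\min m$ for the split
connections. Call a path in an entry annulus \emph{full} if $\eps^2\le|d|\le\delta\eps$ along it,
its ends attain these two bounds, and a lift of $\theta$ stays in $[-4\pi,4\pi]$.

Consider a path in the exit annulus of a split connection, along which $|d'|\le C\delta\eps$ and
$\theta'$ sweeps an interval of length $2\pi$. By \eqref{conn}, its image takes values $d>\delta\eps$
and $d<-\delta\eps$. So the image contains full paths with either sign of $d$.

\medskip\noindent\emph{Case (a).}
Take a full path whose sign leads to the connection. All its points return to the entry annulus. By
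\eqref{pass}, the return time is at most $2L/\lambda+C$, and it takes every value in
$[L/\lambda+C,\,2L/\lambda-C]$. The exit angle equals $\omega$ times the return time, up to $O(1)$.

Choose a constant $\ell$ such that a change of $\ell$ in the return time forces a change of at least
$2\pi$ in the exit angle. In the above range choose intervals $J_1,\dots,J_N$ of length $\ell$, at
mutual distance at least $2$, with $N\ge c_0L$. For each $k$ there is a subpath on which the return
time stays in $J_k$ and attains both endpoints. Part of this subpath is mapped onto a full path of
the required sign.

By induction, for every word $k_1\dots k_n$ there is an orbit whose successive return times lie in
$J_{k_1},\dots,J_{k_n}$. These orbits cross the annulus transversally, away from its boundary. So
there is $\delta_0>0$, independent of $n$, such that two of them that stay $\delta_0$--close have
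corresponding crossing times within $\frac12$. Their return times then differ by at most $1$, and
their words agree. We obtain $N^n$ orbits that are $\delta_0$--separated within time $CnL$. The
entropy is thus at least $(\log N)/(CL)\ge c_0\Lambda(\eps)$.

\medskip\noindent\emph{Case (b).}
If all four connections are split, apply the same construction to each passage in turn.

Otherwise, let the silent connections go from the first saddle to the second. Shrink the
neighbourhood of $(q_0,v_0)$ until their functions $m$ are much smaller than $\delta$. Take a full
path at the first saddle, and let $d_2$ be the entry coordinate of its image at the second. By
\eqref{pass} and \eqref{conn}, $|d_2|\le C\delta\eps$ along the path, and $|d_2|\ge c_0\delta\eps$ at
the end where $|d|=\delta\eps$.

Follow the path from that end until $|d|$ or $|d_2|$ first equals $\eps^2$. On this part $d_2$ keeps
its sign. The return time around the cycle stays below $4L/\lambda+C$. It starts below
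$2L/\lambda+C$ and ends above $3L/\lambda-C$. The exit angle at the second saddle is $\omega$ times
the return time, up to $O(1)$; the perturbation of $\lambda$ and $\omega$ contributes only
$O(\eps L)$. Both return connections are split, so the argument of case (a) applies.
\end{proof}

\subsection{The Euler and Lagrange tops}

\begin{proposition}\label{euler}
Let $A=\diag(a_1,a_2,a_3)$ with $a_1<a_2<a_3$, let $q=(A,0)$, and let $v=(0,\mu)$ with $\mu\ne0$.
Then configuration (b) occurs at every positive energy on the leaf $c=0$.
\end{proposition}

\begin{proof}
The saddles are the rotations $M=\pm\mathsf Ge_2$, where $\mathsf G>0$. Their frequency is
$\omega=a_2\mathsf G$. There are four unit vectors $n\perp e_2$ with $n\cdot(A-a_2)n=0$, say
$\pm n_1$ and $\pm n_2$. For each of them put $n'=e_2\times n$, and define the signed number
$\lambda$ by $\mathsf G(A-a_2)n=\lambda n'$. Substitution in \eqref{EP} verifies the connection
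\[
M=\mathsf G\,e,\qquad e=e_2\tanh\lambda t+n\sech\lambda t,\qquad
\Gamma=n'\cos(\omega t+\theta)-(e\times n')\sin(\omega t+\theta).
\]
The vectors $\pm n_1$ give the two connections in one direction, and $\pm n_2$ give the other two.
The phase $\omega t+\theta$ serves as the angle at both ends.

For $F=\frac12M\cdot(A-a_2)M$ we get
$dF(X_v)=\lambda\sech(\lambda t)\sin(\omega t+\theta)\,\mu\cdot e$. Its integral is
\[
\frac{\pi\omega}{|\lambda|}\left(\frac{\mu_2\cos\theta}{\cosh(\pi\omega/2\lambda)}
+\frac{(\mu\cdot n)\sin\theta}{\sinh(\pi\omega/2\lambda)}\right).
\]
So the connections $\pm n$ are both silent if $\mu_2=\mu\cdot n=0$, and both split otherwise. Since
$e_2,n_1,n_2$ span $\mathbb R^3$, at least one pair is split.
\end{proof}

For a symmetric matrix $B$, the field $X_{(B,0)}$ is $(M\times b,\Gamma\times b)$ with $b=BM$. From
now on put
\[
z=M_1+iM_2,\qquad g=\Gamma_1+i\Gamma_2,\qquad r=M_3,\qquad b_+=b_1+ib_2 .
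\]
We use matrices with $B_{22}=-B_{11}$ and write $\beta=B_{11}+iB_{12}$, $\beta_1=B_{13}+iB_{23}$.
Then $b_+=\beta\bar z+\beta_1r$.

\begin{proposition}\label{lagr}
Let $q=(\diag(1,1,a),-e_3)$ with $a\ne\frac12$. Let $v=(B,0)\neq0$ with $B_{11}+B_{22}=B_{33}=0$.
Then configuration (a) occurs on each leaf $0<c<2$, at the energy $1+ac^2/2$.
\end{proposition}

\begin{proof}
For $r=c$ the equations are
\[
\dot z=-i(a-1)cz-ig,\qquad\dot g=-iacg+i\Gamma_3z,\qquad\dot\Gamma_3=\operatorname{Im}(\bar gz).
\]
The equilibrium $\Gamma=e_3$, $M=ce_3$ has eigenvalues $\pm\lambda\pm i\omega$, where
$\lambda^2=1-c^2/4$ and $\omega=(a-\frac12)c\neq0$. Its homoclinic connection is
\[
\Gamma_3=1-2\lambda^2\sech^2\lambda t,\qquad z=2\lambda\,e^{i(\theta-\omega t)}\sech\lambda t .
\]
For $F=r-c$ we have $dF(X_v)=\operatorname{Im}(c\beta_1\bar z+\beta\bar z^2)$. Its integral is
\[
\frac{2\pi c}{\cosh(\pi\omega/2\lambda)}\operatorname{Im}(\beta_1e^{-i\theta})
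+\frac{8\pi\omega}{\sinh(\pi\omega/\lambda)}\operatorname{Im}(\beta e^{-2i\theta}).
\]
This trigonometric polynomial is nonzero and has mean zero, so it takes both signs.
\end{proof}

\subsection{Splitting around $(2{:}2{:}1)$}

\begin{proposition}\label{kov}
Let $q=(\diag(1,1,2),e_1)$. Let $v=(B,0)\ne0$ with $B_{11}+B_{22}=B_{23}=0$. Then, for every $E>2$,
configuration (a) occurs on some level of energy less than $E$.
\end{proposition}

\begin{proof}
Put $\xi=z^2/2+g$. The unperturbed equations give
\[
\dot z=-i(rz+\Gamma_3),\qquad\dot r=\Gamma_2,\qquad
\dot\Gamma_3=M_2\Gamma_1-M_1\Gamma_2,\qquad\dot\xi=-2ir\xi .
\]
We use homoclinic loops in Delone's invariant set $\xi=0$; see \cite{BM} for this family of
solutions. For a meromorphic function $u$ we write $\bar u(t)=\overline{u(\bar t)}$.

\medskip\noindent\emph{Step 1: the loops.}
For small $R>0$, define $P,\lambda>0$ by
\[
P^4/4+P^2R^2=1,\qquad P^2=2(R^2+\lambda^2).
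\]
As $R\to0$ we have $P\to\sqrt2$ and $\lambda\to1$. The point $x_*$ with $M=(P,0,R)$ and
$\Gamma=(-P^2/2,0,-PR)$ is an equilibrium. Its energy $P^2+R^2$ tends to $2$.

On $\xi=0$ the equations are solved by
\[
M_1+ir=(P+iR)e^{-i\phi},\qquad M_2=\dot\phi,\qquad
\tfrac12|z|^2+i\Gamma_3=(\tfrac12P^2-iPR)e^{i\phi}.
\]
The real part of the last relation is an equation for $\phi$. In terms of $w=\cot(\phi/2)$ it reads
$\dot w^2=\lambda^2w^2+2PRw-P^2/2$. Its solutions
\[
\lambda^2w=\pm\tfrac P{\sqrt2}\sqrt{P^2-\lambda^2}\,\cosh\lambda t-PR
\]
are two loops homoclinic to $x_*$. The second is obtained from the first by $t\mapsto t-i\pi/\lambda$.

Put
\[
f(s)=\sqrt{P^2-\lambda^2}\,\cosh\lambda s-P,\qquad\alpha=\arctan(\lambda/R),\qquad
\Psi(t)=f(t+i\alpha/\lambda).
\]
On the first loop $\Psi=2\lambda^2P^{-2}(Rw-P+i\dot w)$, and $|Rw-P+i\dot w|^2=P^2(1+w^2)/2$.
Substituting these identities gives
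\begin{equation}\label{loop}
z=P+\frac{2\lambda^2}{\Psi},\qquad
r=R-i\Bigl(\frac{\dot\Psi}{\Psi}-\frac{\dot{\bar\Psi}}{\bar\Psi}\Bigr),\qquad
W:=e^{2i\int_0^tr}=e^{2iRt}\,\frac{\Psi^2}{\bar\Psi^2}.
\end{equation}
The real zeros of $f$ are $\pm s_0$, where $\tanh\lambda s_0=\lambda/P$. Also
$f'(\pm s_0)=\pm\lambda^2$.

The loops show that $\pm\lambda$ are eigenvalues at $x_*$. The equation for $\xi$ gives the
eigenvalues $\pm2iR$. These are the four eigenvalues on the leaf. So $x_*$ is a saddle--centre, and
$\xi$ is a coordinate on its centre manifold.

\medskip\noindent\emph{Step 2: a splitting criterion.}
The equilibrium persists on its leaf. Along either loop, let $\eta^u(t)$ and $\eta^s(t)$ be the
derivatives in $\eps$, at $\eps=0$, of $\xi$ on the perturbed one--dimensional unstable and stable
separatrices. Both solve
\begin{equation}\label{eta}
\dot\eta=-2ir\eta+\sigma,\qquad\sigma=d\xi(X_v)=-\tfrac i2b_3z^2-b_+\dot z .
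\end{equation}
Here $b_3=B_{13}M_1+B_{33}r$ and $b_+=\beta\bar z+B_{13}r$. Put $J=\eta^u(0)-\eta^s(0)$. We claim
that $J\ne0$ implies configuration (a) at energies arbitrarily close to that of $x_*$.

By Lyapunov's theorem, the centre manifold is filled with periodic orbits. They are saddles in their
levels. For $\eps=0$ they are the circles $|\xi|=\mathrm{const}$. On the centre manifold
$H-H(x_*)=\psi(|\xi|^2)$ for some function $\psi$ with $\psi'(0)\ne0$.

The integral $H-H(x_*)-\psi(|\xi|^2)$ vanishes on the centre--unstable and centre--stable manifolds.
Along the loop its differential is $dH\ne0$. So these two hypersurfaces coincide near the loop, and
each small Lyapunov orbit has a homoclinic connection.

Cut the two perturbed hypersurfaces by a section transversal to the loop at $t=0$. This gives two
discs that depend smoothly on $\eps$ and have $\xi$ as a coordinate. Let $H^u_\eps(\xi)$ and
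$H^s_\eps(\xi)$ be the perturbed energy on these discs, measured from its value at the perturbed
equilibrium. Both functions equal $\psi(|\xi|^2)$ when $\eps=0$. They have the critical value $0$ at
$\xi=\eps\eta^{u}(0)+O(\eps^2)$ and $\xi=\eps\eta^{s}(0)+O(\eps^2)$, respectively. Hence
\[
\partial_\eps(H^s_\eps-H^u_\eps)\big|_{\eps=0}=2\psi'(0)\operatorname{Re}(\bar\xi J)+O(|\xi|^2).
\]
If $J\neq0$, this takes both signs on every small circle $|\xi|=\mathrm{const}$. The unstable and
stable manifolds of a Lyapunov orbit meet the section in level curves of $H^u_\eps$ and $H^s_\eps$
with the same value. So the displayed function is, up to a nonvanishing factor, the function $m$ of
\eqref{conn}. This proves the claim.

\medskip\noindent\emph{Step 3: reduction to residues.}
The function $\eta^u$ is the only solution of \eqref{eta} with a limit as $t\to-\infty$, since the
homogeneous solutions oscillate. The coefficients are holomorphic in $e^{\lambda t}$ near $0$, and
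$k\lambda+2iR\neq0$ for all integers $k$. So $\eta^u$ is a power series in $e^{\lambda t}$. It
therefore has period $2\pi i/\lambda$ for $\operatorname{Re}t\ll0$. The same holds for $\eta^s$ for
$\operatorname{Re}t\gg0$.

We have $\frac{d}{dt}(W\eta)=W\sigma$, and $W(t+2\pi i/\lambda)=\nu W(t)$ with
$\nu=e^{-4\pi R/\lambda}<1$. Integrate $W\sigma$ around a long rectangle of height $2\pi/\lambda$
whose base lies on the loop. The result is $(1-\nu)W(\eta^u-\eta^s)$. Hence $J=0$ if and only if the
residues of $W\sigma$ in that strip sum to zero.

Let $S_-$ be the sum of the residues at $t=\pm s_0-i\alpha/\lambda$. Let $S_+$ be the sum at
$t=\pm s_0+i\alpha/\lambda$. The strips of the two loops give $S_++\nu S_-$ and $S_++S_-$. So it is
enough to show that $S_+$ and $S_-$ cannot both vanish for all small $R$. Suppose that they do.

\medskip\noindent\emph{Step 4: the lower poles.}
Let $y$ be the local coordinate at $t=\pm s_0-i\alpha/\lambda$. By \eqref{loop}, $\bar z$ is regular
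there, while $z\sim\pm2/y$, $M_1\sim\pm1/y$ and $r\sim-i/y$. Hence
\[
\sigma=(-2B_{33}\mp4iB_{13})\,y^{-3}+O(y^{-2}).
\]
At these points $\bar\Psi=f(\pm s_0-2i\alpha/\lambda)=-2\sqrt2\,\lambda P^{-1}(P\pm iR)\sin\alpha$.
So $W\sim k_0e^{\pm i\chi}y^2$, where $k_0>0$ and $\chi=2Rs_0-2\arctan(R/P)$. Thus
\[
S_-=k_0\,(-4B_{33}\cos\chi+8B_{13}\sin\chi).
\]
Since $s_0>1/P$, we have $\chi>0$. Also $\chi\to0$ as $R\to0$. The vanishing of $S_-$ for all small
$R$ therefore gives first $B_{33}=0$ and then $B_{13}=0$.

\medskip\noindent\emph{Step 5: the upper poles.}
Now $\sigma=-\beta\bar z\dot z$, and \eqref{loop} gives
\[
W\sigma=2\lambda^2\beta\,U,\qquad U=e^{2iRt}\,\dot\Psi\,\frac{P\bar\Psi+2\lambda^2}{\bar\Psi^3}.
\]
At $t=s_0+i\alpha/\lambda+y$ we have $\bar\Psi=P\cosh\lambda y+\lambda\sinh\lambda y-P$, and
\begin{align*}
\frac{P\bar\Psi+2\lambda^2}{\bar\Psi^3}
&=\frac{2-2Py+(2P^2-\lambda^2)y^2+O(y^3)}{\lambda^4y^3},\\
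\dot\Psi&=\frac{2\lambda^2}{P^2}\Bigl(u_0+u_1y+\tfrac12\lambda^2u_0y^2+O(y^3)\Bigr),
\end{align*}
where $u_0=R^2-\lambda^2+2iPR$ and $u_1=P(R^2-\lambda^2)+2iR\lambda^2$. Multiply the two series in
the numerators by $e^{2iRy}$. The coefficient of $y^2$ in the product is
\[
4(\lambda^2-iPR)\,u_0+(4iR-2P)\,u_1=6P^2R^2+4iPR\lambda^2 .
\]
So the residue of $U$ is $4R\lambda^{-2}e^{-2R\alpha/\lambda}e^{2iRs_0}(3R+2i\lambda^2/P)$. Since
$U(-\bar t)=-\overline{U(t)}$, the residue at the other pole is its conjugate. Therefore
\begin{align*}
S_+&=16\beta R\,e^{-2R\alpha/\lambda}\Bigl(3R\cos2Rs_0-\frac{2\lambda^2}P\sin2Rs_0\Bigr)\\
&=16\beta R^2\Bigl(3-2\sqrt2\log(1+\sqrt2)+o(1)\Bigr)\qquad(R\to0).
\end{align*}
The constant is positive, because $2\sqrt2<3$ and $\log(1+\sqrt2)<1$. Hence $\beta=0$, and so $B=0$.
This contradiction completes the proof.
\end{proof}

\subsection{Proof of the lower bound}

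\begin{proof}[Proof of Theorem~\ref{main}(2)]
Rotating the body frame does not change the entropy. Multiplying $A$ and $\mu$ by positive numbers
only rescales $M$, time and energy, and it preserves the ratio $E/|\mu|$ when $\mu\neq0$. These
operations bring each $p$ near $q_0$ to the form $q+\eps v$ of one of
Propositions~\ref{euler}, \ref{lagr} and~\ref{kov}:
\begin{itemize}
\item in the Euler case, diagonalize $A$;
\item in the Lagrange case, arrange $\mu=-e_3$ and $A_{11}+A_{22}=2$, and put $a=A_{33}$;
\item in the Kovalevskaya case, arrange $\mu=e_1$ and $A_{11}+A_{22}=2$, and rotate about $e_1$ to
get $A_{23}=0$.
\end{itemize}
The scaling factors are bounded above and below. Also $\eps\to0$ as $p\to q_0$, and
$\Delta(p)\le C\eps$.

For each unit direction $v_0$, the relevant proposition supplies configuration (a) or (b) at an
energy below the normalized bound. In the Lagrange case we take $c$ small for this purpose.
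Proposition~\ref{horse} then gives entropy at least $c_0\Lambda(\eps)$ for $v$ near $v_0$. Finitely
many of these neighbourhoods cover the sphere of directions. Since
$\Lambda(C\eps)\asymp\Lambda(\eps)$, the theorem follows.
\end{proof}

\section{Entropy Map in the $(I_2/I_1,I_3/I_1)$--Plane}

Put $x=I_2/I_1$ and $y=I_3/I_1$, normalize $I_1=1$, and fix $E>2$. The map depends on the position of
the centre of mass. Theorem~\ref{main} gives the following local pictures.

\begin{center}
\begin{tabular}{lll}
\hline
Centre of mass & Region & Order of $h_E$\\
\hline
$\mu=e_1$ & near $(1,\frac12)$ & $\Lambda(|x-1|+|y-\frac12|)$\\
$\mu=e_3$ & near $(1,y_0)$, $y_0\ne2$ & $\Lambda(|x-1|)$\\
$\mu$ small, any direction & near $(x_0,y_0)$, with $1,x_0,y_0$ distinct & $\Lambda(|\mu|)$\\
\hline
\end{tabular}
\end{center}

For $\mu=e_1$, the point $(2{:}2{:}1)$ is thus an isolated zero of the entropy. The lines $x=1$ and
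$y=\frac12$, drawn as integrable loci in \cite{Mit}, carry positive entropy at all their other points
near it. In particular, the family $I=\diag(2,2,1+\eps)$, $\mu=e_1$, has constant signature by
Proposition~\ref{sig}, while its entropy has order $\Lambda(|\eps|)$ by Corollary~\ref{221}.

\section{Discussion and Outlook}

Once the gravitational field is included, the curvature deviation determines the order of the entropy
near the classical tops. The factor $\log(1/\Delta)$ is the time an orbit spends near a saddle. The
factor $\log\log(1/\Delta)$ arises because each passage offers about $\log(1/\Delta)$ distinguishable
winding numbers. The upper bound shows that no other mechanism produces a larger order. One
consequence is that the entropy is not H\"older continuous at any of the tops in
Theorem~\ref{main}(2).

The theorem has three limits. First, the lower bound is local in the parameters. Through scaling it
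reaches every triaxial top at high energy, but it says nothing about symmetric tops far from the
classical set. Second, we have not treated the lower bound near symmetric Euler tops or near the flat
Lagrange disc $I_3=2I_1$, where the saddles or their rotation disappear. The Goryachev--Chaplygin top
on the single leaf $c=0$ would also need a separate argument. Third, the constants are not explicit.
It would be interesting to know whether $h_E/\Lambda(\Delta)$ has a limit as $\Delta\to0$.

\end{document}
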